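\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sat}{sat}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Discrete polymatroids and saturated coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog and Hibi proved that the discrete polymatroids are exactly the sets
of integer vectors of integral polymatroids. We derive this theorem
directly from the axioms, without submodularity, the greedy algorithm or
linear programming. Their symmetric exchange theorem receives a short
independent proof as well.
\end{abstract}

\maketitle

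\section*{Introduction}

The two axioms for the independent sets of a matroid make sense for
integer vectors and for real vectors alike. Write $[n]=\{1,\ldots,n\}$,
and write $\eps_1,\ldots,\eps_n$ for the unit vectors of $\RR^n$. Vectors
are compared componentwise, and the \emph{modulus} of a nonnegative vector
$x$ is $|x|=x_1+\cdots+x_n$. Let $\Lambda$ be $\ZZ$ or $\RR$, and consider
the following conditions on a nonempty compact set $Q\subset\Lambda_+^n$:
\begin{enumerate}
\item[(H)] if $x\in Q$, $y\in\Lambda_+^n$ and $y\le x$, then $y\in Q$;
\item[(A)] if $x,y\in Q$ and $|x|<|y|$, then $x+t\eps_j\in Q$ for some
$t>0$ and some $j$ with $x_j<y_j$.
\end{enumerate}
When both hold, $Q$ is called a \emph{discrete polymatroid} if
$\Lambda=\ZZ$, and a \emph{polymatroid} if $\Lambda=\RR$. By (H), the
number $t$ may be replaced by any smaller positive element of $\Lambda$.
Hence one can take $t=1$ in the discrete case, and these definitions agree
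with those of \cite{HH}. An \emph{integral polymatroid} is a polymatroid
which is a convex polytope with integer vertices.

The aim of this paper is a simple proof of the first fundamental theorem
of Herzog and Hibi \cite[Theorem 3.4]{HH}, which has its roots in the work
of Edmonds \cite{Edmonds}.

\medskip
\noindent
{\bf Theorem 2.3.}
{\em Let $P\subset\ZZ_+^n$ be nonempty and finite, with convex hull
$\cP=\conv(P)$. Then $P$ is a discrete polymatroid if and only if $\cP$ is
an integral polymatroid and $\cP\cap\ZZ^n=P$.}
\medskip

The earlier proofs known to us all pass through a submodular function and
the polytope which it defines. In \cite{HH} the rank function of $P$ is
shown to be submodular, its polytope is identified with $\cP$ by Edmonds'
description of the vertices, and the integer vectors are found by
induction on the rank, after a computation in three cases for a
contraction. For the converse the reader is referred to
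\cite[Chapter 18]{Welsh}. Murota \cite[Chapter 4]{Murota}, working with
M-convex sets, first proves the equivalence of several exchange axioms,
then finds the integer vectors of the convex hull by repeated symmetric
exchanges, and finally identifies the hull with the base polyhedron of a
submodular function. One can also replace each coordinate by several
matroid elements, following Helgason \cite{Helgason}, and appeal to
Edmonds' theorems on matroid polytopes and submodular functions; see
\cite[Chapters 40 and 44]{Schrijver}.

We verify (A) for $\cP$ without determining its vertices or its
inequalities. Call a coordinate of $x\in Q$ \emph{saturated} if it cannot
be increased within $Q$. The proof rests on a single observation
(Lemma \ref{lower}): \emph{lowering an unsaturated coordinate does not
change the set of saturated coordinates.} In a discrete polymatroid this
takes one application of (A). In a convex set satisfying (H) it takes one
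convex combination and does not require (A), so it can be applied to $\cP$
before $\cP$ is known to be a polymatroid. Each of the three assertions
contained in Theorem \ref{main} then follows in a few lines. No result
from the literature is used.

The notation $\sat(x)$ for the set of saturated coordinates is taken from
Fujishige \cite{Fujishige}. For the polytope of a submodular function it
is classical that this set is tight, in the sense of Corollary
\ref{tight}, because a union of tight sets is tight. The use of tight sets
to compare moduli and to obtain integer step lengths is also standard; see
\cite{Edmonds}, \cite{Fujishige} and \cite{Schrijver}. Our contribution is
to obtain tightness from Lemma \ref{lower}, which makes the passage
through submodular functions unnecessary.

The maximal vectors of a discrete polymatroid are its \emph{bases}. In
Section 3 we turn to the second fundamental theorem of Herzog and Hibi
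\cite[Theorem 4.1]{HH}.

\medskip
\noindent
{\bf Theorem 3.1.}
{\em Let $u$ and $v$ be bases of a discrete polymatroid, and let
$u_i>v_i$. Then $u-\eps_i+\eps_j$ and $v-\eps_j+\eps_i$ are both bases for
some $j$ with $u_j<v_j$.}
\medskip

For matroids this is due to Brualdi \cite{Brualdi}, and the general case
is also contained in \cite[Theorem 4.3]{Murota}. In \cite{HH} it is
deduced from Theorem \ref{main} by a series of rank computations. We use
induction on the distance between the two bases, a familiar device for
exchange axioms which also appears in \cite{HH} and \cite{Murota}. Our
induction step consists of three ordinary exchanges and does not depend on
Theorem \ref{main}.

\section{Restrictions and convex hulls}

This section records the consequences of the axioms that will be needed.
For $x\in\RR_+^n$ and $A\subset[n]$, let $x|_A$ be the vector which agrees
with $x$ on $A$ and vanishes elsewhere, and put $x(A)=\sum_{i\in A}x_i$.
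The \emph{rank function} of a nonempty compact set $Q\subset\RR_+^n$ is
\[
\rho(A)=\max\{x(A)\colon x\in Q\},\qquad A\subset[n].
\]
Since $x(A)$ is linear in $x$, a finite set $P\subset\ZZ_+^n$ and its
convex hull have the same rank function, and its values are integers.

\begin{Lemma}
\label{basic}
Let $Q$ be a polymatroid, a discrete polymatroid, or the convex hull of a
discrete polymatroid. Then $Q$ satisfies {\em (H)} and
\begin{enumerate}
\item[(R)] if $x\in Q$ and $x(A)<\rho(A)$, then $x|_A+t\eps_j\in Q$ for
some $j\in A$ and $t>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the first two cases, choose $y\in Q$ with $y(A)=\rho(A)$ and apply (A)
to $x|_A$ and $y|_A$.

Let $Q=\conv(P)$, where $P$ is a discrete polymatroid. The linear map
$x\mapsto x-x_k\eps_k$ sends $P$ into $P$, and hence $Q$ into $Q$. By
convexity, any coordinate of a vector of $Q$ can therefore be lowered to
any smaller nonnegative value within $Q$. This gives (H). If $x\in Q$ and
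$x(A)<\rho(A)$, write $x$ as a convex combination of vectors of $P$. One
of them, say $u$, has a coefficient $t>0$ and satisfies $u(A)<\rho(A)$.
Then $u|_A+\eps_j\in P$ for some $j\in A$. Restricting the combination to
$A$ and replacing $u|_A$ by $u|_A+\eps_j$, we get $x|_A+t\eps_j\in Q$.
\end{proof}

\section{Saturated coordinates and integral polymatroids}

In this section we prove Theorem \ref{main}. For $x\in Q$ put
\[
\sat_Q(x)=\{j\in[n]\colon x+t\eps_j\notin Q\text{ for all }t>0\}.
\]

\begin{Lemma}
\label{lower}
Let $Q$ be a discrete polymatroid, or a convex subset of $\RR_+^n$
satisfying {\em (H)}. If $x\in Q$ and $S=\sat_Q(x)$, then
$\sat_Q(x|_S)=S$.
\end{Lemma}

\begin{proof}
One passes from $x$ to $x|_S$ in finitely many steps, each of which lowers
a coordinate $k\notin S$ by some $a>0$, with $a=1$ in the discrete case.
So it suffices to show that $\sat_Q(x-a\eps_k)=S$ for one such step. The
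inclusion $\subset$ follows from (H). For the other inclusion, let
$j\notin\sat_Q(x-a\eps_k)$. Then $Q$ contains
\[
y=x-a\eps_k+b\eps_j\qquad\text{and}\qquad z=x+c\eps_k
\]
for some $b,c>0$. In the convex case $Q$ also contains
\[
\frac{cy+az}{a+c}=x+\frac{bc}{a+c}\,\eps_j .
\]
In the discrete case take $b=c=1$. Then $|y|<|z|$, and $k$ is the only
coordinate in which $z$ exceeds $y$, so by (A) the vector
$y+\eps_k=x+\eps_j$ lies in $Q$. In both cases $j\notin S$.
\end{proof}

\begin{Corollary}
\label{tight}
If, in Lemma \ref{lower}, $Q$ is compact and satisfies {\em (R)}, then
$x(S)=\rho(S)$.
\end{Corollary}

\begin{proof}
Otherwise (R) gives an index $j\in S$ with $j\notin\sat_Q(x|_S)$.
\end{proof}

\begin{Theorem}
\label{main}
Let $P\subset\ZZ_+^n$ be nonempty and finite, with convex hull
$\cP=\conv(P)$. Then $P$ is a discrete polymatroid if and only if $\cP$ is
an integral polymatroid and $\cP\cap\ZZ^n=P$.
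\end{Theorem}

\begin{proof}
Let $\rho$ be the common rank function of $P$ and $\cP$. Suppose first
that $P$ is a discrete polymatroid. By Lemma \ref{basic}, both $P$ and
$\cP$ satisfy (H) and (R), so Corollary \ref{tight} applies to both.

Let $x,y\in\cP$ with $|x|<|y|$, and put $S=\sat_{\cP}(x)$. Since
$y(S)\le\rho(S)=x(S)$, we have $x_j<y_j$ for some $j\notin S$. This is
(A). The vertices of $\cP$ lie in $P$, so $\cP$ is an integral
polymatroid.

Let $z\in\cP\cap\ZZ^n$. Choose $u\in P$ maximal subject to $u\le z$, and
put $S=\sat_P(u)$. For $j\notin S$ we have $u+\eps_j\in P$, so $u_j=z_j$
by maximality. Moreover $z(S)\le\rho(S)=u(S)$. Hence $z=u\in P$.

Conversely, suppose that $\cP$ is a polymatroid and $\cP\cap\ZZ^n=P$. Then
$P$ satisfies (H), and Corollary \ref{tight} applies to the convex set
$\cP$ by Lemma \ref{basic}. Let $u,v\in P$ with $|u|<|v|$. By (A) for
$\cP$ there are $j$ with $u_j<v_j$ and $t>0$ such that
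$x=u+t\eps_j\in\cP$. Take $t$ as large as possible. Then $j$ belongs to
$S=\sat_{\cP}(x)$, and
\[
t=x(S)-u(S)=\rho(S)-u(S)\in\ZZ .
\]
Thus $x\in\cP\cap\ZZ^n=P$, which proves (A) for $P$.
\end{proof}

The description of $\cP$ by a submodular function, which is an
intermediate step in the earlier proofs, can now be recovered quickly.

\begin{Corollary}
\label{inequalities}
The rank function $\rho$ of a discrete polymatroid $P$ is submodular, and
\[
\conv(P)=\{z\in\RR_+^n\colon z(A)\le\rho(A)\text{ for all }A\subset[n]\}.
\]
\end{Corollary}

\begin{proof}
Every vector of $\cP=\conv(P)$ satisfies the inequalities. If
$z\in\RR_+^n$ satisfies them, choose $x\in\cP$ of largest modulus subject
to $x\le z$, and put $S=\sat_{\cP}(x)$. As above, $x_j=z_j$ for
$j\notin S$ and $z(S)\le\rho(S)=x(S)$. Hence $z=x\in\cP$.

Let $A,B\subset[n]$. Starting from $0$, apply (R) repeatedly, first for
$A\cap B$ and then for $A\cup B$. This produces $u\in P$ with
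$u(A\cap B)=\rho(A\cap B)$ and $u(A\cup B)=\rho(A\cup B)$. As in
\cite[Corollary 3.3]{HH}, we conclude that
\[
\rho(A\cap B)+\rho(A\cup B)=u(A)+u(B)\le\rho(A)+\rho(B).\qedhere
\]
\end{proof}

\begin{Example}
The hypotheses of Lemma \ref{lower} and Corollary \ref{tight} are
illustrated by $P=\{0,\eps_1,2\eps_1,\eps_2\}\subset\ZZ_+^2$, which
satisfies (H) but not (A). The conclusion of the lemma fails for $P$,
since $\sat_P(\eps_1)=\{2\}$ and $\sat_P(0)=\emptyset$. It does hold for
the triangle $\cP=\conv(P)$, by convexity. However, $\cP$ violates (R),
and for $x=\eps_2$ one has $S=\sat_{\cP}(x)=\{1,2\}$ with
$x(S)=1<2=\rho(S)$.
\end{Example}

\section{Symmetric exchange of bases}

Let $\mathcal{B}$ be the set of bases of a discrete polymatroid $P$. By
(A), it consists of the vectors of largest modulus in $P$. The only
property of $\mathcal{B}$ needed in this section is the ordinary exchange
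property:
\begin{enumerate}
\item[(B)] if $u,v\in\mathcal{B}$ and $u_i>v_i$, then
$u-\eps_i+\eps_j\in\mathcal{B}$ for some $j$ with $u_j<v_j$.
\end{enumerate}
To obtain it, apply (A) to $u-\eps_i$ and $v$. The resulting index $j$
differs from $i$ because $u_i-1\ge v_i$.

\begin{Theorem}
\label{symmetric}
Let $u$ and $v$ be bases of a discrete polymatroid, and let $u_i>v_i$.
Then $u-\eps_i+\eps_j$ and $v-\eps_j+\eps_i$ are both bases for some $j$
with $u_j<v_j$.
\end{Theorem}

\begin{proof}
We use induction on the distance $\sum_h|u_h-v_h|$. There is nothing to
prove when it is $0$. Two applications of (B) give indices $j$ and $k$
with $u_j<v_j$ and $u_k>v_k$ such that
\[
u-\eps_i+\eps_j\in\mathcal{B}
\qquad\text{and}\qquad
v'=v-\eps_j+\eps_k\in\mathcal{B}.
\]
If $k=i$, we are done. Otherwise $u_i>v'_i$, and $v'$ is closer to $u$
than $v$ is. By induction there is an index $l$ with $u_l<v'_l$ such that
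\[
u-\eps_i+\eps_l\in\mathcal{B}
\qquad\text{and}\qquad
w=v'-\eps_l+\eps_i\in\mathcal{B}.
\]
Since $v'_k\le u_k$, we have $l\ne k$, and so $u_l<v_l$. Thus
\[
w-v=\eps_i+\eps_k-\eps_j-\eps_l,
\qquad \{i,k\}\cap\{j,l\}=\emptyset,
\]
where possibly $j=l$. Now apply (B) to $w$ and $v$ at the coordinate $k$.
It shows that $\mathcal{B}$ contains
\[
w-\eps_k+\eps_l=v-\eps_j+\eps_i
\qquad\text{or}\qquad
w-\eps_k+\eps_j=v-\eps_l+\eps_i .
\]
The required index is $j$ in the first case and $l$ in the second.
\end{proof}

\end{document}
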